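\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The number of $q$-colorings of the Hamming cube when $q$ grows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula for the number of proper $q$-colorings of the cube $Q_d$ that holds for all large $q$ up to a constant times $d$. Such formulas were known only for fixed $q$. When $q$ is proportional to $d$ we find the exponential growth rate, and show that each color prefers one side of the cube exactly when $\lim q/d<1$. It follows that, for $q\le d$, the formula conjectured by Engbers and Galvin for fixed $q$ holds if and only if $q=o(d)$. The main tool is Hatami's H\"older inequality for the cube.
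\end{abstract}

\maketitle

\section{Introduction}

\subsection{Theorems and background}

Let $Q_d$ be the Hamming cube, with $N=2^d$ vertices and bipartition $\cE\cup\cO$, and let $C_q(G)$ count the proper $q$-colorings of a graph $G$. Kahn and Park \cite{KP} proved that $C_4(Q_d)\sim 6e2^N$, and Jenssen and Keevash \cite{JK} then found the asymptotics for every fixed $q$. Here we allow $q$ to grow linearly with $d$.

A \emph{phase} is an ordered partition $(A,B)$ of the set $[q]$ of colors. The colors of $A$ are \emph{native} to $\cE$, those of $B$ are native to $\cO$, and a \emph{flaw} of a coloring is a vertex whose color is not native to its side. With $a=|A|$ and $b=|B|$, define $L_j(a,b)$ by the formal identity
\[
\sum_{f\text{ proper}}z^{\#\{\text{flaws of }f\}}=(ab)^{N/2}\exp\Big[\sum_{j\ge1}L_j(a,b)z^j\Big].
\]
These are the usual cluster expansion terms, as in \cite{JK}. The $j$th depends only on configurations of at most $j$ flaws; for example,
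\[
L_1(a,b)=\tfrac N2\Big[\tfrac ba\big(1-\tfrac1b\big)^d+\tfrac ab\big(1-\tfrac1a\big)^d\Big].
\]
Put $L_j=L_j(\lfloor q/2\rfloor,\lceil q/2\rceil)$ and
\[
\Pi_q=(1+\one_{\{q\text{ odd}\}})\binom q{\lfloor q/2\rfloor}\lfloor q^2/4\rfloor^{N/2}.
\]

\begin{thm}\label{main}
There is a constant $C_0$ such that, uniformly for $C_0\le q\le d/C_0$,
\[
C_q(Q_d)\sim\Pi_q\exp\Big[\sum_{j\le 2q/5}L_j\Big]\qquad(d\to\infty),
\]
and $|L_j|\le Ne^{-1.9jd/q}$ for $j\le 2q/5$.
\end{thm}

No formula built on phases should be expected beyond a linear range, since the next theorem shows that the phases disappear at $q=d$. Logarithms are natural and $H(t)=-t\log t-(1-t)\log(1-t)$. Let $m(c)$ be the largest solution of $m=\tanh(cm)$, which is positive exactly when $c>1$, and let
\[
\Phi(c)=\max_{0\le t\le1}\,[H(t)-2ct(1-t)].
\]

\begin{thm}\label{linear}
Suppose $d/q\to c\in(0,\infty)$, and let $m=m(c)$.
\begin{enumerate}
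\item[(a)] $N^{-1}\log C_q(Q_d)=\log(q/2)+\Phi(c)+o(1)$.
\item[(b)] Almost every proper $q$-coloring has a phase for which every color occupies a $(1+m+o(1))/q$ fraction of its native side and a $(1-m+o(1))/q$ fraction of the other side.
\end{enumerate}
\end{thm}

Together the theorems say how far the conjecture of Engbers and Galvin \cite[Conj.\ 6.2]{EG}, made for fixed $q$, remains true.

\begin{cor}\label{EGcor}
For $3\le q=q(d)\le d$, we have $C_q(Q_d)=\Pi_q\exp[(1+o(1))L_1]$ if and only if $q=o(d)$.
\end{cor}

\begin{proof}
We may pass to subsequences. For fixed $q$ the formula is proved in \cite{JK}. If $q\to\infty$ and $q=o(d)$, it follows from Theorem~\ref{main}, since $L_1\ge\frac N2e^{-2.1d/q}$. If $d/q\to c\in[1,\infty)$, then $L_1/N\to t:=e^{-2c}$, while $\Phi(c)\ge H(t)-2ct(1-t)\ge t+(2c-1)t^2>t$. So the formula fails, by Theorem~\ref{linear}(a).
\end{proof}

\medskip\noindent\emph{Earlier work}\medskip

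The case $q=3$ is due to Galvin \cite{G}. His proof and those of \cite{KP,JK} combine entropy with the containers of Sapozhenko \cite{Sap}. Peled and Spinka \cite{PS} used related tools to prove long-range order for colorings of $\mathbb Z^d$ with $q$ up to about $d^{1/10}$. A transition near $q=d$ is what one expects from regular trees \cite{Jon} and from random regular bipartite graphs \cite{GSV}.

For the hard-core model, order at nearly critical parameters was obtained recently. Hadas and Peled \cite{HP} reached fugacity $O(\log d/d)$ on $Q_d$ and $\mathbb Z^d$, and Keevash \cite{Kee} found the asymptotic critical fugacity of $\mathbb Z^d$. Both papers use reflection positivity, of which our main tool is a relative. Resampling one side of the graph given the other, and the variational function $\Psi$ of Section~\ref{One}, also appear in \cite{Kee}.

\medskip\noindent\emph{Interpretation and obstacles}\medskip

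The factor $\Pi_q$ counts flawless colorings, summed over equipartitions. Suppose instead that a random $t$-fraction of the vertices are flaws. We gain entropy $H(t)$ per vertex, and lose a factor of about $1-2/q$ for each edge joining a flaw to a non-flaw. This explains $\Phi$.

Two things make growing $q$ difficult. First, a single color might prefer different sides in different parts of the cube. This costs only about $1/(qd)$ per vertex, far less than the error $q/d$ in the standard entropy bound. Second, once $q\gg d/\log d$ a typical flaw has many others within distance two, so the usual expansion over connected sets of flaws is unavailable.

Section~\ref{Setup} reduces Theorem~\ref{main} to two lemmas, one for each difficulty. Section~\ref{Tools} collects tools and Section~\ref{Proof} proves the lemmas. Section~\ref{More} proves Theorem~\ref{linear} and says what remains open.

\section{Setting up}\label{Setup}

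\subsection{Definitions and conventions}

We write $V=V(Q_d)$, $C_q=C_q(Q_d)$ and $\ka=q/2$. Neighborhoods are denoted $N_v$ and $N(X)$. We use $\av$ for an average, and $P$ for the operator $(P\phi)_v=\av_{u\sim v}\phi_u$. The dimension $d$ is always large.

An event holds \emph{w.o.p.}\ if it fails with probability $e^{-\omega(d)}$, uniformly over the choices involved. Thus any $e^{O(d)}$ such events w.o.p.\ hold together.

A \emph{sphere} is the set of vertices at distance exactly $40$ from some vertex. A set of edges, or of vertices from one side, is \emph{scattered} if it has at least $d^{20}$ members and their pairwise distances exceed $10$. By greedy coloring,
\begin{equation}\label{split}
\parbox{0.82\textwidth}{any set of parallel edges, or of vertices from one side, can be partitioned into scattered sets after discarding $O(d^{30})$ members.}
\end{equation}

Here and in Section~\ref{Proof} we assume $C_0\le q\le d/C_0$ and put
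\[
D=d/\ka,\qquad\theta=10^{-4},\qquad h=\lfloor0.9\ka\rfloor,\qquad K=\lfloor0.8\ka\rfloor.
\]
Implied constants are absolute, and $\ka$ and $D$ are as large as we please.

Fix a phase that is \emph{nearly balanced}, meaning $|a-\ka|\le\theta\ka$. Let $k_v\in\{a,b\}$ be the number of colors native to $v$. A \emph{site} is a pair $(v,i)\in V\times[q]$. It is a \emph{flaw site} if $i$ is not native to $v$, and its neighbors are the sites $(u,i)$ with $u\sim v$. A \emph{flaw set} $X$ is a set of flaw sites with at most one at each vertex. We write $V(X)$ for its vertices, $X_i$ for those of color $i$, and $n_v(X)$ for the number of colors it uses on $N_v$. The only constraints in a coloring are between flaws and non-flaws, so there are $(ab)^{N/2}w(X)$ colorings with flaw set $X$, where
\begin{equation}\label{weight}
w(X)=\prod_{v\in V(X)}\frac1{k_v}\prod_{v\notin V(X)}\Big(1-\frac{n_v(X)}{k_v}\Big).
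\end{equation}

We use two families of flaw sets, both closed under taking subsets. Call a subset $U$ of one side \emph{thin} if, for each $F\subseteq U$, at most $\theta|F|$ vertices have more than $\theta d$ neighbors in $F$. Let
\[
\Omega=\{X:\ N(X_i)\text{ is thin for every }i\}.
\]
A \emph{window} is either the set of all flaw sites at the neighbors of a vertex, or the set of all flaw sites of one color at distance exactly $2$ from a vertex. There are at most $(q+1)N$ windows. Each has at most $d^2$ sites, and each site lies in at most $d^2$ of them. Let
\[
\cN=\{X:\ X\text{ has at most }h\text{ sites in each window}\}.
\]

\subsection{Main points}

\begin{lemma}\label{order}
W.o.p.\ a uniformly random proper coloring has its flaw set in $\Omega$ for some nearly balanced phase.
\end{lemma}

\begin{lemma}\label{count}
Uniformly over nearly balanced phases,
\[
\sum_{X\in\Omega}w(X)\sim\sum_{X\in\cN}w(X)\sim\exp\Big[\sum_{j\le K}L_j(a,b)\Big].
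\]
Moreover, for $j\le K$ there is a holomorphic function on the disc $|t|\le2\theta\ka$, bounded by $Ne^{-0.97Dj}$, whose value at $t=a-\ka$ is $L_j(a,b)$ for every such phase.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The bound on $L_j$ is contained in Lemma~\ref{count}. Since $L_j(a,b)=L_j(b,a)$, we may replace the functions of that lemma by their even parts. Their sum is then $\phi(t^2)$, with $\phi$ holomorphic and bounded by $2Ne^{-0.97D}$ on the disc of radius $4\theta^2\ka^2$. Cauchy's estimate gives $|\phi'|\le N/(4\ka^2)$ on $[0,\theta^2\ka^2]$. Therefore
\[
\tfrac N2\log(ab)+\sum_{j\le K}L_j(a,b)=\tfrac N2\log(\ka^2-t^2)+\phi(t^2)
\]
is larger, by at least $N/q^2$, for equipartitions than for any other nearly balanced phase. There are only $2^q$ phases, so the two lemmas give the upper bound.

For the lower bound we check that few colorings have flaw set in $\cN$ for two phases. If $X\in\cN$, averaging over windows gives $|X|\le Nh/d$ and $|X_i|=O(Nh/d^2)<N/(10q)$. So, given $X$, each color is allowed at $N/4$ or more unflawed vertices of its native side. These receive it independently, each with probability at least $1/q$. Thus w.o.p.\ every color appears more than $N/(10q)$ times on its native side, which rules out all other phases.
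\end{proof}

\section{Tools}\label{Tools}

\subsection{Independent variables}

We use the inequalities of Hoeffding and McDiarmid, and the following one of Finner \cite{Fin}.

\begin{lemma}\label{finner}
Let $g_1,\dots,g_n\ge0$ be functions of some independent random variables, each of which affects at most $k$ of the functions. Then $\E\prod g_j\le\prod\|g_j\|_k$.
\end{lemma}

\subsection{Isoperimetry}

\begin{lemma}\label{glue}
Let $S\subseteq V$ and $\gamma<1/200$. Suppose that, for each sphere $W$ and unit vector $e_j$, at most $\gamma|W|$ of the edges $\{v,v+e_j\}$ with $v\in W$ have exactly one end in $S$. Then one of $S$ and $V\setminus S$ has density at most $80\gamma$ in every sphere.
\end{lemma}

\begin{proof}
Let $U,U'$ be independent and uniform on the sphere about $0$. Condition on $U'$ and walk from $v+U$ to $v+U+U'$. Each of the $40$ steps changes $\one_S$ with probability at most $\gamma$. By symmetry, $\one_S(v+U)\ne\one_S(v+U')$ with probability at most $80\gamma$. So on each sphere the minority value of $\one_S$ has density at most $80\gamma$. Since $161\gamma<1$, spheres with adjacent centers have the same majority value.
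\end{proof}

\begin{lemma}\label{thin}
There is a constant $\gamma_0>0$ such that any subset of one side having density at most $\gamma_0$ in every sphere is thin.
\end{lemma}

\begin{proof}
Let $F$ lie in such a set. A $40$-step random walk repeats a direction with probability $O(1/d)$, so $P^{40}\one_F\le2\gamma_0$. Jensen's inequality in an eigenbasis of $P$ gives
\[
\|P\one_F\|^2/|F|\le\big(\langle\one_F,P^{40}\one_F\rangle/|F|\big)^{1/20}\le(2\gamma_0)^{1/20}.
\]
It suffices to make the right side at most $\theta^3$.
\end{proof}

\subsection{Hatami's inequality}\label{Hat}

Given a nonnegative matrix $W_e$ for each edge $e=uv$ (with $u\in\cE$), all indexed by one finite set of spins, let $Z((W_e))=\sum_f\prod_{e=uv}W_e(f_u,f_v)$. Write $Z(W)$ when all the matrices equal $W$. Hatami \cite[Thm.\ 2.9(iii)]{Hat} proved that cubes are weakly H\"older, which means the following.

\begin{thm}\label{hatami}
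$Z((W_e))\le\prod_eZ(W_e)^{2/(dN)}$.
\end{thm}

Vertex weights are covered too, since we may put the $d$th root of the weight on each incident edge.

We mostly apply this to a softened coloring model. Give color $i$ an activity $\alpha_i\in[0,1]$ and a penalty $s_i\in[0,1]$, and choose $f:V\to[q]$ with probability proportional to
\[
\prod_v\alpha_{f_v}\prod_{uv:\,f_u=f_v}(1-s_{f_u}).
\]
The \emph{ordinary} colors $i<q$ will have $\alpha_i=1$ and $s_i=\sigma$, while $\alpha_q=\alpha$ and $s_q=s$. The total weight is $Z(\sigma,\alpha,s)$, so $Z(1,1,1)=C_q$. With $0^0=1$, put
\begin{gather*}
\eta_v(i)=(1-s_i)^{|N_v\cap f^{-1}(i)|},\qquad \ell_v=\sum_i\alpha_i\eta_v(i),\\
p_v(i)=\frac{\alpha_i\eta_v(i)}{\ell_v},\qquad
\chi_{uv}(i)=\frac{\alpha_i^2\eta_u(i)\eta_v(i)}{(\ell_u+1)(\ell_v+1)}.
\end{gather*}
Given the colors on one side, those on the other are independent with laws $p_v$. For proper colorings, $\eta_v(i)$ indicates that $i$ is \emph{available} at $v$, that is, absent from $N_v$.

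\begin{lemma}\label{tilt}
Let $M$ be an induced matching, and let $Z$ and $Z'$ be the total weights before and after a change of parameters. Expectations refer to the original model.
\begin{enumerate}
\item[(a)] If each $s_i$ is lowered by $\tau_i\ge0$, then
\[
\E\prod_{e\in M}\Big(1+\sum_i\tau_i\chi_e(i)\Big)\le(Z'/Z)^{2|M|/(dN)}.
\]
In particular $-\partial_{s_i}\log Z\ge\frac{dN}2\,\E\chi_e(i)$.
\item[(b)] If $\alpha$ is multiplied by $e^{-\tau}$, and $Y$ counts the ends of edges of $M$ having color $q$, then $\E e^{-\tau Y/d}\le(Z'/Z)^{2|M|/(dN)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_M$ be the total weight when only the matrices on $M$ are changed. Theorem~\ref{hatami} bounds $Z_M/Z$ by the right side. In (b), $Z_M/Z$ is the left side.

In (a), fix the colors off $M$. The sum over the colors at the ends of $uv\in M$ is originally at most $(\ell_u+1)(\ell_v+1)$, and the change adds at least $\sum_i\tau_i\alpha_i^2\eta_u(i)\eta_v(i)$ to it. So $Z_M/Z$ is at least the left side. For the derivative take $|M|=1$ and $\tau_i\to0$.
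\end{proof}

\section{Proof}\label{Proof}

\subsection{Orientation}

Lemma~\ref{tilt} turns a rough estimate of a partition function into a statement about any fixed set of polynomially many edges. The failure probability is small enough for a union bound over the cube. We use this to show that near every vertex, in every direction, a given color is available at exactly one end of most edges. Lemma~\ref{glue} then leaves no room for an interface, however cheap.

Within $\Omega$ we bound the probability of a given set of flaws by examining an extremal set. This avoids counting connected sets, which is what usually costs a factor $\log d$. The bounds then let us truncate the series $\sum L_j$.

\subsection{Order}

Here we prove Lemma~\ref{order}. Let $\eps$ be a small constant, and take $C_0\ge\eps^{-3}$. We first estimate the effect of deleting vertices. For $\beta:V\to[0,\infty)$ write $\beta^I=\prod_{v\in I}\beta_v$.

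\begin{claim}\label{blank}
If $r\in\{q-1,q\}$ and $0\le\beta_v\le\eps q$ for all $v$, then
\[
\cB(\beta):=\sum_{I\subseteq V}\beta^IC_r(Q_d-I)\le C_r\exp\Big[(1+O(\eps))\sum_v\beta_v/\ka\Big].
\]
\end{claim}

\begin{proof}
Regard the vertices of $I$ as having an extra spin, compatible with every spin. Write $\cB(s,t)$ when $\beta$ is $s$ on $\cE$ and $t$ on $\cO$. Sum over the spins on $\cO$ and apply Lemma~\ref{finner} with $k=d$. This gives the bound of Galvin and Tetali \cite{GT},
\begin{equation}\label{GT}
\cB(s,t)\le\Big[\sum_{A\subseteq[r]}(|A|+s)^d(r-|A|+t)^d\Big]^{\frac N{2d}}\le\Big[2^{\frac r{2d}}\,\frac{r+s+t}2\Big]^N.
\end{equation}
Also $C_r\ge\lfloor r^2/4\rfloor^{N/2}\ge[(1-O(\eps^2))\ka]^N$. Hence for $s,t\in\{0,\eps q\}$,
\[
\cB(s,t)\le C_r\exp[(1+O(\eps))(s+t)N/q],
\]
the case $s=t=0$ being an equality. Theorem~\ref{hatami} now gives the claim for $\beta\in\{0,\eps q\}^V$.

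In general, round the $\beta_v$ independently to $\{0,\eps q\}$, preserving their means. This preserves the mean of the multilinear function $\cB$. In the bound, the mean of the factor for $v$ is $1+(1+O(\eps))\beta_v/\ka$.
\end{proof}

Next we treat a single color, on its natural scale $N/q$.

\begin{claim}\label{single}
For $\alpha,\tau\in[0,1]$,
\[
\log\big(Z(1,\alpha,1-\tau)/C_q\big)\le(\alpha+\tau-1+O(\eps))N/q.
\]
\end{claim}

\begin{proof}
We compare both terms with $C_{q-1}$. For a uniform proper $(q-1)$-coloring, $\E\log\ell_v$ is the entropy of the color of $v$ given all the others. By the chain rule and \eqref{GT} it is at most $N^{-1}\log C_{q-1}\le\log\ka+O(\eps)$. Allowing color $q$ on $\cE$ only, and using Jensen's inequality twice, we get
\[
\log(C_q/C_{q-1})\ge\log\E\prod_{v\in\cE}(1+1/\ell_v)\ge(1-O(\eps))N/q.
\]

Now $Z(1,\alpha,1-\tau)=\sum_I\alpha^{|I|}\tau^{e(I)}C_{q-1}(Q_d-I)$, where $e(I)$ counts the edges inside $I$. We use a greedy container in the manner of \cite{KW,Sap}. Given $I$, build $T\subseteq I\cap\cE$ by adding, while possible, a vertex with at least $\eps d$ neighbors outside the current $N(T)$. Then $|T|\le N/(\eps d)$. Let $F=N(T)$, and let $S$ consist of the vertices with more than $(1-\eps)d$ neighbors in $F$. Then $I\cap\cE\subseteq S$ and $|S|\le|F|/(1-\eps)$.

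Let $\beta$ be $\eps q$ on $T$, $\alpha$ on $(S\setminus T)\cup(\cO\setminus F)$, $\tau$ on $F$, and $0$ elsewhere. Since $e(I)\ge|I\cap F|$, we have $\alpha^{|I|}\tau^{e(I)}\le(\eps q)^{-|T|}\beta^I$. Also $\sum_{v\notin T}\beta_v\le(\alpha+\tau+O(\eps))N/2$. By Claim~\ref{blank}, the sets $I$ producing a given $T$ contribute at most
\[
C_{q-1}\big(2/(\eps q)\big)^{|T|}\exp[(\alpha+\tau+O(\eps))N/q].
\]
Finally,
\[
\sum_T\big(2/(\eps q)\big)^{|T|}\le\eps^{-2N/(\eps d)}(1+2\eps/q)^N=e^{O(\eps)N/q}.\qedhere
\]
\end{proof}

Let $f$ be a uniform proper $q$-coloring and $i$ a color. Let $M$ be a scattered set of $n$ edges and $W$ a scattered set of vertices. The following hold w.o.p.
\begin{enumerate}
\item[(i)] Color $i$ is available at both ends of only $O(\eps)n$ edges of $M$.
\item[(ii)] Color $i$ appears on at least $(1-O(\sqrt\eps))n/\ka$ ends of edges of $M$.
\item[(iii)] $\sum_{v\in W}1/\ell_v\le(1+O(\eps))|W|/\ka$.
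\item[(iv)] Color $i$ appears at most $\sum_{v\in W}\eta_v(i)/\ell_v+\eps|W|/\ka$ times on $W$.
\end{enumerate}
To see this, take $i=q$ by symmetry, and let $Y_1,Y_2$ be the counts in (i) and (ii). Lemma~\ref{tilt} and Claim~\ref{single}, with $(\alpha,\tau)=(1,\eps)$ and $(e^{-\sqrt\eps},0)$, give
\[
\E(1+\eps/q^2)^{Y_1}\le e^{O(\eps)n/(dq)},\qquad
\E e^{-\sqrt\eps Y_2/d}\le e^{-(\sqrt\eps-O(\eps))n/(d\ka)}.
\]
Claim~\ref{blank} with $\beta=\eps\one_W$ gives
\[
\E\prod_{v\in W}(1+\eps/\ell_v)\le\cB(\beta)/C_q\le e^{(1+O(\eps))\eps|W|/\ka}.
\]
So (i)--(iii) follow from Markov's inequality. For (iv), condition on the side opposite $W$ and use Hoeffding's inequality.

In the next sums $v$ runs over the $2n$ ends of edges of $M$. Summing (i) over colors gives $\sum\ell_v\le(1+O(\eps))qn$. With (iii) this yields $\sum(\ell_v/\ka+\ka/\ell_v-2)=O(\eps)n$. By Cauchy--Schwarz and (iii),
\[
\sum|\ka/\ell_v-1|=O(\sqrt\eps)n.
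\]
So (ii) and (iv) show that $i$ is available at $(1-O(\sqrt\eps))n$ or more ends. By (i), it is available at exactly one end of all but $O(\sqrt\eps)n$ edges of $M$.

Let $S$ consist of the even vertices where $i$ is available and the odd vertices where it is not. By \eqref{split} and a union bound, w.o.p.\ Lemma~\ref{glue} applies to $S$ for every $i$, with $\gamma=O(\sqrt\eps)$. Thus $i$ is available with density $1-O(\sqrt\eps)$ in every sphere of one side, which we declare native for $i$, and with density $O(\sqrt\eps)$ in every sphere of the other. This defines a phase.

Since $i$ is unavailable on $N(X_i)$, Lemma~\ref{thin} gives $X\in\Omega$. The average of $\ell_v$ over $\cE$ is $a+O(\sqrt\eps)q$, and it is at least $(1-O(\eps))\ka$ by (iii), \eqref{split} and convexity. The same holds for $\cO$ and $b$. So the phase is nearly balanced, and Lemma~\ref{order} is proved.\qed

\subsection{Flaws}

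We turn to Lemma~\ref{count} and fix a nearly balanced phase.

First, $\cN\subseteq\Omega$. Indeed, let $X\in\cN$. A uniform vertex at distance $r\in\{39,41\}$ from $v$ is obtained by flipping two new coordinates of a uniform vertex at distance $r-2$. So it lies in $X_i$ with probability $O(h/d^2)$. Hence $N(X_i)$ has density $O(1/D)$ in every sphere, and Lemma~\ref{thin} applies.

The factors in \eqref{weight} can vanish, so we modify them. Let $\psi_k(n)=1-n/k$ for $n\le h$, and $\psi_k(n)=(1-h/k)e^{-(n-h)/k}$ for $h<n\le k$. Define $\tilde w$ by using $\psi_{k_v}(n_v)$ in place of $1-n_v/k_v$. Then $\tilde w\ge w$, with equality on $\cN$, and for $k\in\{a,b\}$,
\begin{equation}\label{psi}
k\psi_k(n)\ge\ka/12,\qquad\psi_k(n+1)\le e^{-1/k}\psi_k(n).
\end{equation}

Call a set of flaw sites \emph{spread} if it can be ordered so that each site has at least $(1-\theta)d$ neighbors adjacent to no earlier site. Put $\zeta=\ka^{-1}e^{-0.98D}$.

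\begin{claim}\label{rare}
Let $0<z\le1$, and choose $X\in\Omega$ with probability proportional to $z^{|X|}\tilde w(X)$. Then $\pr(T\subseteq X)\le\zeta^{|T|}$ for every spread $T$.
\end{claim}

\begin{proof}
Suppose not, and choose a spread $T$ maximizing $\pr(T\subseteq X)\zeta^{-|T|}$. Then $T$ is a nonempty member of $\Omega$. Let $F$ be the set of sites adjacent to $T$, so $|F|\ge(1-\theta)d|T|$. Let $S\supseteq T$ be the set of flaw sites with more than $\theta d$ neighbors in $F$. Thinness, applied to each color, gives $|S|\le\theta|F|$.

For a flaw site $x\notin S$ the set $T\cup\{x\}$ is spread. So by maximality
\[
\pr(x\in X\mid T\subseteq X)\le\zeta.
\]
Put $Y=X\setminus S$. Call a site of $F$ \emph{lost} if it has a neighbor in $Y$ or its vertex is in $V(Y)$. Given $T\subseteq X$, each site is lost with probability at most $(d+q)\zeta\le\theta/2$. So with conditional probability at least $1/2$, at most $\theta|F|$ sites are lost.

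Fix such a $Y$, which belongs to $\Omega$. At least $(1-\theta)|F|-q|T|$ sites of $F$ are neither lost nor at vertices of $T$. When $T$ is added to $Y$, each of these raises $n_v$ by one at an unflawed vertex $v$. By \eqref{psi}, the total weight of the sets $X\supseteq T$ with $X\setminus S=Y$, divided by the weight of $Y$, is at most
\[
\Big(\frac{12}\ka\Big)^{|T|}\exp\Big[-\frac{(1-\theta)|F|-q|T|}{(1+\theta)\ka}\Big]\Big(1+\frac{12}\ka\Big)^{|S|}
\le\Big(\frac{12e^2}{\ka}e^{-0.99D}\Big)^{|T|}.
\]
Summing over $Y$ shows that $\pr(T\subseteq X)$ is at most twice the right side. This is less than $\zeta^{|T|}$, a contradiction.
\end{proof}

Two sites have at most two common neighbors, and $2h\le\theta d$. So all members of $\cN$, and all sets of $h+1$ flaw sites, are spread. Claim~\ref{rare} gives
\[
\pr(X\notin\cN)\le(q+1)N\binom{d^2}{h+1}\zeta^{h+1}\le(q+1)N\big(4D^2e^{-0.98D}\big)^{0.9\ka}=o(1).
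\]
At $z=1$ this proves the first asymptotic equality in Lemma~\ref{count}.

\emph{From now on $X$ is chosen from $\cN$}, with probability $z^{|X|}w(X)/\Xi(z)$, where $\Xi(z)$ is the normalizing sum. Conditioning in Claim~\ref{rare} gives
\begin{equation}\label{rho}
\rho(T):=\pr(T\subseteq X)\le2\zeta^{|T|}\qquad\text{for all }T.
\end{equation}

\subsection{Expansion}

We use the classical Kirkwood--Salsburg equations (see \cite{GM}). For nonempty $T\in\cN$, let $x=(v,i)$ be the site of $T$ whose vertex comes first in a fixed ordering of $V$, and let $T'=T\setminus\{x\}$. For $X\in\cN$ put
\begin{equation}\label{r}
r(X)=\frac{\one\{v\notin V(X)\}}{k_v-n_v(X)}\prod_{u\sim v}\Big(1-\frac{\iota_u(X)}{k_u-n_u(X)}\Big),
\end{equation}
where $\iota_u(X)$ indicates that $u\notin V(X)\cup N(X_i)$. Then $0\le r\le1$, and $w(X\cup\{x\})=r(X)w(X)$ whenever $v\notin V(X)$.

For a function $g$ on $\cN$, define $\hat g(R)$, for the sets $R$ disjoint from $T'$ with $T'\cup R\in\cN$, by
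\[
g(T'\cup Y)=\sum_{R\subseteq Y}\hat g(R).
\]
For other $R$ put $\hat g(R)=0$. Let $\xi=1/(dD)$. The next claim is proved in Section~\ref{Last}.

\begin{claim}\label{contract}
$\sum_R|\hat r(R)|\xi^{|R|}\le\xi e^{-0.97D}$. This remains true if the flaws on the two sides use any two disjoint palettes of at most $q$ colors each, and $a,b$ are replaced in \eqref{r} by $\ka+t,\ka-t$ for a complex $t$ with $|t|\le2\theta\ka$.
\end{claim}

On functions $\phi$ on $\cN$ use the norm $\|\phi\|=\max_T|\phi(T)|\xi^{-|T|}$, and define
\[
(\cK\phi)(T)=\sum_R\hat r(R)\phi(T'\cup R),\qquad(\cK\phi)(\emptyset)=0.
\]
The claim says that $\|\cK\|\le e^{-0.97D}$. Deleting $x$ from the sets containing $T$ shows that
\[
\rho(T)=z\,\E\big[r(X)\one\{T'\subseteq X,\ X\cup\{x\}\in\cN\}\big].
\]
So $\rho=\delta+z\cK\rho-z\Delta$, where $\delta$ is the indicator of $T=\emptyset$, $\Delta(\emptyset)=0$, and
\[
\Delta(T)=\E\big[r(X)\one\{T'\subseteq X,\ X\cup\{x\}\notin\cN\}\big].
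\]
Any $X$ contributing to $\Delta(T)$ has $h$ sites in a window containing $x$. Sum \eqref{rho} over the window and over the sites of $X\setminus T'$ in it. This gives
\[
\Delta(T)\le2d^2(\zeta/\xi)^h\xi^{|T'|}(1+\xi)^{d^2}\le e^{-0.8d}\xi^{|T|}.
\]

We now have
\[
\rho=\sum_{j\ge0}(z\cK)^j(\delta-z\Delta),\qquad z(\log\Xi)'(z)=\sum_x\rho(\{x\}).
\]
As $z\to0$ we have $\Delta=O(z^h)$, and $\cN$ contains all flaw sets of size at most $h$. Comparing Taylor coefficients therefore gives
\begin{equation}\label{Lj}
jL_j(a,b)=\sum_x(\cK^j\delta)(\{x\})\qquad(1\le j\le h).
\end{equation}
There are at most $qN$ flaw sites, and $q\xi\le1$. Integrating over $z\in(0,1]$ gives
\[
\Big|\log\Xi(1)-\sum_{j\le K}L_j(a,b)\Big|=O\big(Ne^{-0.97D(K+1)}+Ne^{-0.8d}\big)=o(1),
\]
since $0.97\cdot0.8>\log2$. This is the second asymptotic equality in Lemma~\ref{count}.

For the last part of the lemma, expand \eqref{Lj} as a sum over sequences $T_1,\dots,T_{j+1}$ with $|T_1|=1$, $T_{l+1}\supseteq T_l'$ and $T_{j+1}=\emptyset$. Each step deletes one site, so a sequence uses at most $j$ colors. Group together the sequences that differ by renaming colors; they contribute equally. A class using $l$ colors on $\cE$ and $l'$ on $\cO$ has $(b)_l(a)_{l'}$ members, in falling factorial notation.

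Substitute $\ka+t,\ka-t$ for $a,b$ in these multiplicities and in \eqref{r}. The result is holomorphic for $|t|\le2\theta\ka$. Since $|(\ka\pm t)_l|\le(q)_l$ for $l\le h$, it is bounded by the corresponding sum of absolute values for palettes of size $q$. By Claim~\ref{contract} that sum is at most $qN\xi e^{-0.97Dj}\le Ne^{-0.97Dj}$, as required.

\subsection{The last step}\label{Last}

\begin{proof}[Proof of Claim~\ref{contract}]
For $0\le n\le h$ the number $y=k_u-n$ satisfies $\ka/11\le|y|\le1.001\ka$ and $\operatorname{Re}y\ge0.999|y|$. Hence
\begin{equation}\label{gain}
|1-1/y|\le e^{-0.99/\ka}.
\end{equation}

Let $Y$ contain each flaw site independently with probability $\xi$, and put $g^+=\sum_{R\subseteq Y}|\hat g(R)|$. Then $(g_1g_2)^+\le g_1^+g_2^+$, and we must bound $\E r^+$.

Write $g_u=1/(k_u-n_u)$. Without changing \eqref{r}, for $u\sim v$ we may let $\iota_u$ and $n_u$ ignore the sites at $v$, and let $n_u$ ignore color $i$. Then $\iota_u$ and $g_u$ depend on disjoint sets of sites. Moreover each site affects at most two of the factors $\one\{v\notin V(X)\}$, $g_v$ and $1-\iota_ug_u$ $(u\sim v)$.

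If $\nu$ counts the members of $Y$ among at most $2d$ given sites, then
\[
\E(2^\nu-1)^2\le(1+3\xi)^{2d}-1=O(1/D).
\]
Each of our indicators $\iota$ says that $X$ avoids such a set, so $\|\iota^+-\iota(T')\|_2=O(D^{-1/2})$.

Next, $\hat g_u(R)$ vanishes unless $R$ consists of sites at neighbors of $u$ whose colors are not counted by $n=n_u(T')$. If $R$ uses $l$ such colors, then $\pm\hat g_u(R)$ is the $l$th difference of $1/(k_u-n)$ in $n$, and $n+l\le h$. So
\[
|\hat g_u(R)|=\frac{l!}{\prod_{j=0}^l|k_u-n-j|}\le l!\Big(\frac{11}\ka\Big)^{l+1}.
\]
For a given set of $l$ colors, the number of such $R\subseteq Y$ is at most a product of $l$ independent variables of the form $2^\nu-1$. Therefore
\[
\big\|g_u^+-|g_u(T')|\big\|_2\le\sum_{l\ge1}q^l(11/\ka)^{l+1}O(D^{-1/2})^l=O(D^{-1/2}/\ka).
\]
Since $\iota_u^+$ and $g_u^+$ are independent,
\[
\|(1-\iota_ug_u)^+\|_2\le|1-\iota_u(T')g_u(T')|+O(D^{-1/2}/\ka).
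\]
As $T'\in\cN$, we have $\iota_u(T')=1$ for at least $d-3h$ of the neighbors $u$. Lemma~\ref{finner} with $k=2$ and \eqref{gain} now give
\[
\E r^+\le O(1/\ka)\exp\big[-0.99(d-3h)/\ka+O(D^{1/2})\big]\le\xi e^{-0.97D}.\qedhere
\]
\end{proof}

This completes the proofs of Lemma~\ref{count} and Theorem~\ref{main}.

\section{More colors}\label{More}

We now prove Theorem~\ref{linear}. Thus $d/q\to c$, and constants may depend on $c$. We work in the model of Section~\ref{Hat}, with $\sigma,\alpha,s$ fixed as $d\to\infty$.

For random functions $\phi,\phi'$ on vertices (or on edges), write $\phi\lesssim\phi'$ if for each fixed $\eps>0$,
\[
\av_W(\phi-\phi')_+\le\eps\quad\text{w.o.p.,}
\]
uniformly over scattered sets $W$ and over any color involved. Write $\phi\approx\phi'$ if this holds in both directions. These relations survive averaging over colors. They also survive averaging over neighbors, since translates of scattered sets are scattered. For polynomially bounded functions they pass to expectations, with error $o(1)$.

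\subsection{Local equations}

Define
\[
y_v(i)=q\av_{w\sim v}p_w(i),\qquad
\frac1{\lambda_v}=\av_{i<q}e^{-c\sigma y_v(i)},\qquad
x_v(i)=\alpha_i\lambda_ve^{-cs_iy_v(i)}.
\]
All three are determined by the colors on the side of $v$. We have $\sum_iy_v(i)=q$ and $\av_{i<q}x_v(i)=1$. By Jensen's inequality $1\le\lambda_v\le e^{2c}$, so $x$ is bounded. One may think of $x_v(i)/q$ as the local density of color $i$.

\begin{lemma}\label{local}
Let $\delta=e^{-9c}/4$, and let $W$ and $M$ be scattered sets of vertices and edges.
\begin{enumerate}
\item[(a)] W.o.p.\ $\ell_v\ge\delta q$ for all but $2d^{-10}|W|$ vertices of $W$.
\item[(b)] $\ell/q\approx1/\lambda$ and $y(i)\approx Px(i)$.
\item[(c)] W.o.p.\ color $i$ has density $(\av_Wx(i)+o(1))/q$ in $W$, and
\[
\av_Mq^2\chi_{uv}(i)=\av_Mx_u(i)x_v(i)+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $T$ in one side, $\E\prod_{v\in T}\ell_v^{-1}$ is at most the total weight of the model on $Q_d-T$, divided by $Z$. Deleting a whole side leaves weight at most $q^{N/2}$, while $Z\ge C_{q-1}\ge(q/3)^N$. So Theorem~\ref{hatami}, with the matrices changed on the $d|T|$ edges at $T$, gives
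\begin{equation}\label{inv}
\E\prod_{v\in T}\ell_v^{-1}\le(9/q)^{|T|}.
\end{equation}
Call $w$ \emph{frozen} if $\ell_w<2$. By \eqref{inv}, any $t$ given vertices of $W$ all have more than $q/4$ frozen neighbors with probability at most $[2^d(18/q)^{q/4}]^t\le e^{-dt}$.

Condition on the side of $W$, and suppose $v\in W$ has at most $q/4$ frozen neighbors. Then at least $q/3$ ordinary colors satisfy $y_v(i)\le4$ and $p_w(i)\le1/2$ for all $w\sim v$. Each is absent from $N_v$ with probability at least $e^{-9c}$. By McDiarmid's inequality, $\ell_v<\delta q$ has probability $e^{-\Omega(d)}$, independently for different such $v$. Union bounds over subsets of $W$ of size $t=\lceil d^{-10}|W|\rceil$ give (a).

(b) Condition on the side of $v$. Call $v$ \emph{regular} if $\ell_w\ge\delta q$ for all $w\sim v$; this is determined by the conditioning. For regular $v$ all these $p_w(i)$ are $O(1/q)$, so
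\[
\E\eta_v(i)=\prod_{w\sim v}(1-s_ip_w(i))=e^{-cs_iy_v(i)}+o(1).
\]
By McDiarmid's inequality, $\ell_v/q=1/\lambda_v+o(1)$ with probability $1-e^{-\Omega(\sqrt d)}$. Hence $\E|qp_v(i)-\alpha_i\lambda_v\eta_v(i)|=o(1)$, and $qp_v(i)$ has mean $x_v(i)+o(1)$.

Distinct regular vertices $v,v'$ share at most two neighbors, so $\eta_v(i)$ and $\eta_{v'}(i)$ have covariance $O(1/q)$. Thus $\E|y_u(i)-(Px(i))_u|=o(1)$ if all neighbors of $u$ are regular.

Along a scattered set, the variables just considered are conditionally independent and $O(q)$. By (a), irregular vertices contribute $o(1)$ to their averages. Hoeffding's inequality now gives (b). It also shows that, for any bounded $\phi$ determined by the side of $W$, w.o.p.
\begin{equation}\label{test}
\av_{v\in W}\,\phi_v\big(qp_v(i)-x_v(i)\big)=o(1).
\end{equation}

(c) For the first assertion, use Hoeffding's inequality given the opposite side, and then \eqref{test}. For the second, let $u$ denote the even end of an edge of $M$, and put $\pi=\min\{qp(i),1/\delta\}$. By (a), $\pi\approx qp(i)$ and $q^2\chi_{uv}(i)\approx\pi_u\pi_v$. Since $\pi_v$ is determined by the side of $u$, \eqref{test} lets us replace $\pi_u$ by $x_u(i)$ in the average. By (b),
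\[
x_u(i)\approx\alpha_i\min\{q/\ell_u,1/\delta\}\,e^{-cs_i(Px(i))_u},
\]
and the right side is determined by the side of $v$. So \eqref{test} then lets us replace $\pi_v$ by $x_v(i)$.
\end{proof}

\subsection{The ordinary colors}

Put
\[
R_{uv}=\av_{i<q}x_u(i)x_v(i),\qquad J_u=\av_{i<q}(x_u(i)-1)\log x_u(i).
\]
By the definition of $x$ and Lemma~\ref{local}(b),
\begin{equation}\label{J}
J_u=c\sigma\av_{i<q}(1-x_u(i))y_u(i)\approx c\sigma\av_{v\sim u}(1-R_{uv}).
\end{equation}

For $x,x'>0$, direct integration gives $(x-1)\log x+(x'-1)\log x'=G(x+x',xx')$, where
\[
G(e_1,e_2)=e_1-\log e_2+\int_0^\infty\Big[\frac{e_1}{1+t}-\log\Big(1+\frac{e_1}t+\frac{e_2}{t^2}\Big)\Big]dt.
\]
This formula shows that $G$ is strictly convex on $(0,\infty)^2$. (For such representations of entropy in terms of symmetric polynomials, see \cite{JM}.) Let $\mu_{uv}=\sqrt{(1-R_{uv})_+}$. Since $J\ge0$ and $G(2,1-\mu^2)=2\mu\artanh\mu$, Jensen's inequality gives
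\begin{equation}\label{jensen}
J_u+J_v\ge2\mu_{uv}\artanh\mu_{uv}.
\end{equation}

Let $\mu_*\in[0,1]$ be the least constant with $\mu_{uv}\lesssim\mu_*$. Then $J\lesssim c\sigma\mu_*^2$ by \eqref{J}. So \eqref{jensen} and minimality give $\mu_*\artanh\mu_*\le c\sigma\mu_*^2$, that is, $\mu_*\le m(c\sigma)$. Thus
\begin{equation}\label{energy}
R\gtrsim1-m(c\sigma)^2,\qquad J\lesssim c\sigma\,m(c\sigma)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{linear}(a)]
The maximum defining $\Phi(c)$ is attained at $t=(1\pm m(c))/2$, so $\Phi'(c)=-(1-m(c)^2)/2$. By Lemmas~\ref{tilt}(a) and \ref{local}(c), together with \eqref{energy},
\[
-N^{-1}\partial_\sigma\log Z\ge-c\,\Phi'(c\sigma)-o(1).
\]
Since $Z(0,\alpha,s)\le q^N$ and $\Phi(0)=\log2$, Fatou's lemma gives
\begin{equation}\label{upper}
N^{-1}\log Z(\sigma,\alpha,s)\le\log\ka+\Phi(c\sigma)+o(1).
\end{equation}

For the reverse inequality at $\sigma=1$, take the even $r\in\{q-2,q-1\}$ and split $[r]$ into halves. For each edge choose an independent uniform permutation $\pi_e$ of $[r]$ preserving each half, and let $W_e(i,j)=\one\{i\ne\pi_e(j)\}$. Each $Z(W_e)$ equals $C_r$. Taking expectations in Theorem~\ref{hatami} gives
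\[
C_r\ge\sum_{f:V\to[r]}(1-2/r)^{\#\{uv:\ f_u,f_v\text{ in the same half}\}}.
\]
Regard the halves as a phase. Apply Jensen's inequality for the law in which the vertices are independently flawed with probability $t$ and colored uniformly within the appropriate half. Optimizing over $t$, we get
\begin{equation}\label{lower}
N^{-1}\log Z(1,\alpha,s)\ge N^{-1}\log C_r\ge\log\ka+\Phi(c)-o(1).\qedhere
\end{equation}
\end{proof}

From now on $\sigma=1$ and $m=m(c)$. Apply Lemma~\ref{tilt}(a) to a scattered $M$, lowering $\sigma$ by a fixed $\tau$. By Lemma~\ref{local}(a), $\sum_i\chi_e(i)=O(1/q)$ on all but a negligible set of edges. So Markov's inequality, Lemma~\ref{local}(c), \eqref{upper} and \eqref{lower} give, w.o.p.,
\[
\av_MR\le\frac2{c\tau}\big[\Phi(c-c\tau)-\Phi(c)\big]+o(1).
\]
Letting $\tau\to0$ and using \eqref{energy}, we find that $R\approx1-m^2$.

Let $G_0$ be $G$ minus its tangent plane at $(2,1-m^2)$. It is nonnegative, and bounded away from zero outside any neighborhood of that point. Since $cm^2=m\artanh m$, \eqref{energy} gives
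\[
\av_{i<q}G_0\big(x_u(i)+x_v(i),\,x_u(i)x_v(i)\big)\approx J_u+J_v-2m\artanh m\lesssim0.
\]
So, apart from a vanishing fraction of edges and ordinary colors, $(x_u(i),x_v(i))$ is within $o(1)$ of $(1\pm m,1\mp m)$. By Lemma~\ref{local}(b), the same is true of $(x_u(i),y_u(i))$. As $\lambda_u=x_u(i)e^{cy_u(i)}$ for ordinary $i$, we conclude that for all fixed $\alpha$ and $s$,
\begin{equation}\label{Lambda}
\lambda\approx\Lambda:=(1+m)e^{c(1-m)}=(1-m)e^{c(1+m)}.
\end{equation}

\subsection{One color}\label{One}

So far we have controlled most colors near any given place. To apply Lemma~\ref{glue} we need the same color everywhere, so we now study $x=x(q)$.

For $\beta,\gamma>0$ put
\[
\varphi(t)=\beta e^{-\gamma t},\qquad\Psi(\beta,\gamma)=\tfrac12\max_{t>0}\big[t\log(e\beta/t)+\varphi(t)\big].
\]
Let $x_-\le x_+$ be the extreme fixed points of $\varphi\circ\varphi$, so that $\varphi(x_\pm)=x_\mp$. The derivative of $\varphi\circ\varphi$ is $\gamma^2\beta\varphi e^{-\gamma\varphi}$, which is strictly unimodal. So if $x_-<x_+$, there is just one other fixed point, that of $\varphi$, and $\varphi(\varphi(t))-t$ changes sign at all three.

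The bracket defining $\Psi$ has derivative $\log(\varphi(\varphi(t))/t)$ and takes equal values at $x_\pm$. So its maximizers are $x_\pm$, and
\begin{equation}\label{Psi}
\partial_\gamma\Psi=-\tfrac12x_+x_-,\qquad\beta\,\partial_\beta\Psi=\tfrac12(x_++x_-),\qquad\Psi(\beta,0)=\beta.
\end{equation}
At $(\beta,\gamma)=(\Lambda,c)$ we have $x_\pm=1\pm m$. Indeed $\varphi(1\pm m)=1\mp m$, which settles the case $c>1$. For $c\le1$ the fixed point is unique, as $(\varphi\circ\varphi)'\le ce^{c-1}\le1$.

\begin{claim}\label{F}
Let $F(\alpha,s)=(q/N)\log(Z(1,\alpha,s)/C_{q-1})$. For $\alpha,s\in(0,1]$ we have $F(\alpha,s)\le\Psi(\alpha\Lambda,cs)+o(1)$, and $F(1,1)=\Psi(\Lambda,c)+o(1)$.
\end{claim}

\begin{proof}
Take $\beta=\alpha\Lambda$ and $\gamma=cs$. By \eqref{Lambda} and Lemma~\ref{local}(b), $x\approx\varphi(Px)$. Starting from $x\ge0$ and iterating the decreasing map $\varphi$, we get
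\begin{equation}\label{range}
x_-\lesssim x\lesssim x_+.
\end{equation}
The concave function $t\log(\beta/t)$ equals $\gamma x_+x_-$ at both $x_\pm$. Hence
\[
\gamma\,x\,Px\approx x\log(\beta/x)\gtrsim\gamma x_+x_-.
\]
Lemmas~\ref{tilt}(a) and \ref{local}(c) now give $-\partial_sF\ge\frac c2x_+x_--o(1)$.

Also $F(0,0)=0$ and $\partial_\alpha F(\alpha,0)=q\pr(f_v=q)/\alpha=q\,\E\ell_v^{-1}$. This is at most $9$ by \eqref{inv}, and tends to $\Lambda$ by Lemma~\ref{local}(c) and \eqref{Lambda}. So $F(\alpha,0)\to\alpha\Lambda$, and the upper bound follows from \eqref{Psi} and Fatou's lemma.

For the lower bound, take a uniform proper $(q-1)$-coloring, which is the case $\alpha=0$. Then $\ell_v\le q$, and $\ell_v/q\to1/\Lambda$ in probability. With $I$ ranging over independent sets,
\[
C_q=\sum_IC_{q-1}(Q_d-I)\ge C_{q-1}\,\E\sum_I\prod_{v\in I}\ell_v^{-1}.
\]
Sum over $I\cap\cO$ exactly, and apply Jensen's inequality with $I\cap\cE$ a binomial random set of density $t/q$. This gives
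\begin{align*}
F(1,1)&\ge\tfrac q2\Big[H(t/q)-\tfrac tq\E\log\ell_v+(1-t/q)^d\,\E\log(1+1/\ell_v)\Big]\\
&\ge\tfrac12\big[t\log(e\Lambda/t)+\Lambda e^{-ct}\big]-o(1),
\end{align*}
and we optimize over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}(b)]
Take $\alpha=s=1$ and a scattered $M$. Apply Lemma~\ref{tilt}(a), lowering $s$ by $\tau$, and also Lemma~\ref{tilt}(b). Bound the right sides by Claim~\ref{F}, use Markov's inequality and Lemma~\ref{local}(c), and let $\tau\to0$. By \eqref{Psi}, w.o.p.
\[
\av_Mx_ux_v\le1-m^2+o(1),\qquad\av_M(x_u+x_v)\ge2-o(1).
\]
So $\av_M(x_u-1)(x_v-1)\le-m^2+o(1)$. But $|x-1|\lesssim m$ by \eqref{range}. Therefore
\[
|x-1|\approx m\qquad\text{and}\qquad(x_u-1)(x_v-1)\approx-m^2.
\]

If $m>0$, then by \eqref{split} and a union bound, Lemma~\ref{glue} applies w.o.p., with any fixed small $\gamma$, to
\[
S=\{v\in\cE:x_v>1\}\cup\{v\in\cO:x_v<1\}.
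\]
So $x$ has average $1+m+o(1)$ on one side and $1-m+o(1)$ on the other. If $m=0$ this is immediate from $x\approx1$. Lemma~\ref{local}(c) and \eqref{split} turn these averages into the asserted densities of color $q$. By symmetry and a union bound, the same holds for all colors at once.
\end{proof}

\subsection{What remains}

For $d/C_0<q=O(d)$ we have determined $C_q(Q_d)$ only up to a factor $e^{o(N)}$. For $1<c<C_0$, Theorem~\ref{linear}(b) implies $|A|\sim q/2$, but it does not show that the phase is an exact equipartition, as it is in the range of Theorem~\ref{main}. We expect this to be true for every $c>1$.

\end{document}
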